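\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\T}{^{\sf T}}
\DeclareMathOperator{\im}{im}

\title{Duality of Tail-Biting Trellises: A Proof by Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We give a short proof of the theorem of Gluesing-Luerssen/Weaver that the
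duality conjecture of Koetter/Vardy holds for minimal tail-biting trellises.
A characteristic matrix contains a basis of the code for each point of the time
axis, and we show that the changes between consecutive bases form the columns
of a characteristic matrix of the dual code. Only elementary linear algebra is
needed, and the argument covers the later extension of the theorem to all
KV-trellises. The same identity shows that KV-trellises are BCJR-trellises and
therefore non-mergeable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A linear block code has only one minimal conventional trellis, but it may have
many minimal tail-biting trellises. Koetter/Vardy~\cite{KoVa03} showed how to
find them. To a code of length~$n$ and dimension~$k$ they attached a
characteristic matrix, consisting of~$n$ codewords with spans. Any~$k$
independent rows give a trellis, now called a KV-trellis, and all minimal
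trellises are of this type. They also proved that the characteristic spans of
the dual code are obtained by reversal, and conjectured that an independent row
selection for the code corresponds to an independent complementary selection
for the dual code.

Gluesing-Luerssen/Weaver~\cite{GW1} found that the answer depends on the choice
of the characteristic matrices. They proved that a suitable dual matrix exists
whenever the given selection yields a minimal trellis, and that the
complementary trellis is then minimal as well \cite[Thm.~5.3]{GW1}. Their proof
first identifies KV-trellises with instances of the BCJR-trellises of
Nori/Shankar~\cite{NoSh06}. It then passes to the BCJR-dual, recognizes it as a
KV-trellis by the structure theorem for minimal trellises in~\cite{KoVa03}, and
determines its spans from the span reversal theorem and from dimension formulas
for the edge spaces.

Two later proofs remove the minimality assumption. In~\cite{GW2},
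Gluesing-Luerssen/Weaver form the BCJR-trellis of the entire characteristic
matrix, delete one generator at a time, and extract a dual generator from the
local dual of each subtrellis. This requires the verification of several
independence conditions. Duursma~\cite{Du15} gave a less technical treatment.
He obtains characteristic matrices from minimal span forms for codes of
length~$2n$, expresses duality as an inverse relation between block triangular
matrices, and shows that it is equivalent to orthogonality of the column
spaces.

In this paper we will read off the dual matrix directly. At each time~$j$,
the~$k$ characteristic generators whose spans avoid~$j$ form a basis of the
code. When we pass from~$j$ to $j+1$, the coordinate vector of a codeword~$c$
changes by $c_jY_j$, where the vector~$Y_j$ does not depend on~$c$. Let~$Y$ be
the matrix with these vectors as columns. Its rows lie in the dual code because
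after~$n$ steps we are back at the first basis. They have the reversed spans
because a generator has coordinate zero as long as it is outside the basis.
Finally, its columns are relations among the generators because the codeword
itself does not change, and this settles the conjecture. Thus the construction
involves no trellis, no BCJR-labeling and no theory of minimal span forms. Span
reversal is a consequence rather than an ingredient, and the structure theorem
for minimal trellises is not used.

The theorems are those of \cite{GW1,GW2}; our contribution is the proof. The
relation $Y\T X=0$ between dual characteristic matrices is due to
Duursma~\cite{Du15}. He also derives, as properties of a dual pair, that
consecutive state matrices differ by a matrix of rank one and that primal and
dual state matrices are related by transposition. We obtain such a rank-one
difference before any dual object is available and use it as the definition
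of~$Y$. For the transfer of minimality we need the dualization of
Mittelholzer~\cite{Mi95} and Forney~\cite{Fo01}, which we prove in the few
lines required.

The change of basis is carried out in Section~\ref{S-KV}. In
Section~\ref{S-BCJR} we deduce the other main results of~\cite{GW1}, namely
that KV-trellises are BCJR-trellises and that these are non-mergeable. The
duality theorem is proven in Section~\ref{S-Dual}, independently of
Section~\ref{S-BCJR}. No result from the literature is assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We adopt the terminology of~\cite{GW1}. Let~$\F$ be a finite field and
$\cI=\{0,\ldots,n-1\}$ the time axis, on which we compute modulo~$n$. Vectors
are rows, and $\im M$ and $\ker M$ are the row space and left kernel of a
matrix~$M$. We fix a $k$-dimensional code $\cC\subseteq\F^n$ with
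\emph{support}~$\cI$, meaning that for each $j\in\cI$ some $c\in\cC$ has
$c_j\neq0$.

\begin{defi}
A \emph{trellis} consists of finite vertex sets~$V_j$ and edge sets
$E_j\subseteq V_j\times\F\times V_{j+1}$, $j\in\cI$. A \emph{cycle} is a
sequence of edges $(v_j,c_j,v_{j+1})\in E_j$, $j\in\cI$, and the trellis
\emph{represents} the set of words $(c_0,\ldots,c_{n-1})$ labeling its cycles.
\begin{enumerate}
\item[(a)] The trellis is \emph{linear} if the~$V_j$ are vector spaces, the
  cycles form a vector space, and every vertex and edge lies on a cycle. Then
  the~$E_j$ are vector spaces, too. The list $(\dim V_j)_{j\in\cI}$ is the
  \emph{state complexity profile} (SCP).
\item[(b)] A linear trellis is \emph{minimal} if no linear trellis of the same
  code has a smaller SCP with respect to the componentwise partial order.
\item[(c)] A trellis is \emph{non-mergeable} if identifying two distinct
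  vertices of any~$V_j$ changes the represented code.
\item[(d)] An \emph{isomorphism} of linear trellises is a family of linear
  isomorphisms of the vertex spaces inducing label-preserving bijections of
  the edge spaces.
\end{enumerate}
\end{defi}

For $a,b\in\cI$ put $[a,b]=\{a,a+1,\ldots,b\}$, read cyclically, and
$(a,b]=[a,b]\setminus\{a\}$. Then $(a,a]=\emptyset$, while for $a\neq b$ the
intervals $(a,b]$ and $(b,a]$ are complementary. We call $(a,b]$ a \emph{span}
of $c\in\F^n$, starting at~$a$, if $c_a\neq0\neq c_b$ and~$c$ vanishes outside
$[a,b]$. The following is all we need to know about spans.

\begin{lemma}\label{L-echelon}
Let $j\in\cI$. Vectors whose spans avoid~$j$ and have distinct starting points
are linearly independent. Such a vector is nonzero at position~$j$ if and only
if its span starts at~$j$.
\end{lemma}

\begin{proof}
Order the positions as $j,j+1,\ldots,j-1$. If $j\notin(a,b]$, then~$a$ is the
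first nonzero position of any vector with span $(a,b]$. Hence the vectors,
suitably ordered, are in echelon form.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{KV-Trellises and the Change of Basis}\label{S-KV}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we recall the definition of KV-trellises and derive the
identity on which the paper rests. Let $G\in\F^{k\times n}$ be a generator
matrix of~$\cC$ with rows~$g_l$ and columns~$G_j$, and let~$\cS$ be a list of
spans $(a_l,b_l]$ of its rows. Let~$M_j$ be the diagonal matrix whose $l$-th
diagonal entry is~$1$ if $j\in(a_l,b_l]$ and~$0$ otherwise. The \emph{product
trellis} $T_{G,\cS}$ is the linear trellis of~$\cC$ given by
\[
   V_j=\im M_j,\qquad E_j=\im(M_j,G_j,M_{j+1}).
\]
Notice that $\dim V_j$ is the number of spans in~$\cS$ containing~$j$.

\begin{defi}[\mbox{\cite[Def.~3.7, Def.~3.10]{GW1}}]\label{D-char}
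A matrix $X\in\F^{n\times n}$ with rows $x_1,\ldots,x_n$ and a list
$\cT=\big[(a_l,b_l],\,l=1,\ldots,n\big]$ form a \emph{characteristic pair}
of~$\cC$, and~$X$ is a \emph{characteristic matrix}, if
\begin{enumerate}\itemsep0ex
\item[(i)] $\im X=\cC$,
\item[(ii)] $(a_l,b_l]$ is a span of~$x_l$ for each~$l$,
\item[(iii)] the~$a_l$ are distinct, and so are the~$b_l$,
\item[(iv)] each $j\in\cI$ lies in exactly $n-k$ of the spans.
\end{enumerate}
The product trellis of~$k$ linearly independent rows of~$X$, with their spans
from~$\cT$, is called a \emph{KV-trellis} of~$\cC$.
\end{defi}

From now on let $(X,\cT)$ be a characteristic pair of~$\cC$, and put
\[
   \cB_j:=\{l\mid j\notin(a_l,b_l]\}\quad\text{for }j\in\cI.
\]
This set has~$k$ elements by~(iv), so $\{x_l\mid l\in\cB_j\}$ is a basis
of~$\cC$ by Lemma~\ref{L-echelon}. We call it the basis at time~$j$. For
$c\in\cC$ let $u_j(c)\in\F^n$ be the coordinate vector of~$c$ in this basis,
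filled up with zeros. In other words,~$u_j$ is the linear map determined by
\begin{equation}\label{e-u}
   u_j(c)X=c\quad\text{and}\quad u_j(c)_l=0\text{ for }l\notin\cB_j.
\end{equation}
In particular, $u_j(x_l)$ is the $l$-th standard basis vector~$\varepsilon_l$
whenever $l\in\cB_j$.

\begin{prop}\label{P-key}
There exist vectors $Y_0,\ldots,Y_{n-1}\in\F^n$ such that
\begin{equation}\label{e-key}
   u_{j+1}(c)-u_j(c)=c_jY_j\quad\text{for all }c\in\cC\text{ and }j\in\cI.
\end{equation}
The matrix $Y\in\F^{n\times n}$ with columns $Y_0\T,\ldots,Y_{n-1}\T$ satisfies
$\im Y\subseteq\cC^\perp$ and $Y\T X=0$.
\end{prop}

\begin{proof}
Fix~$j$ and let~$m$ be the index with $a_m=j$. By Lemma~\ref{L-echelon},~$x_m$
is the only member of the basis at time~$j$ that is nonzero at position~$j$.
All other members also belong to the basis at time $j+1$, because a span
containing $j+1$ but not~$j$ starts at~$j$. Now suppose $c_j=0$. Then the
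expansion of~$c$ at time~$j$ does not involve~$x_m$ and hence is also its
expansion at time $j+1$. Thus the linear map $u_{j+1}-u_j$ vanishes on the
kernel of $c\mapsto c_j$, which proves~\eqref{e-key}.

Summing~\eqref{e-key} over $j\in\cI$ gives $0=cY\T$ for all $c\in\cC$.
Multiplying~\eqref{e-key} by~$X$ gives $0=c-c=c_jY_jX$, and choosing $c_j\neq0$
we obtain $Y_jX=0$.
\end{proof}

The bases used here are the minimal span bases of the cyclic shifts of~$\cC$
from~\cite{KoVa03}, and the sets $\{a_l\mid l\in\cB_j\}$ form the Grassmann
necklace of~$\cC$ in the sense of Postnikov~\cite{Po06}. Taking $c=x_m$
in~\eqref{e-key} shows that~$Y_j$ is, up to a scalar, the relation expressing
the outgoing generator in the next basis.

\begin{exa}
Consider the binary code of \cite[Exa.~3.12]{GW1} with the matrix~$X$ below and
$\cT=\big[(0,1],(1,3],(2,0],(3,2]\big]$. The sets $\cB_0,\ldots,\cB_3$ are
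$\{1,2\}$, $\{2,3\}$, $\{1,3\}$, $\{1,4\}$. The four relations $x_1=x_2+x_3$,
$x_2=x_1+x_3$, $x_3=x_1+x_4$ and $x_4=x_2$ give the columns of~$Y$:
\[
  X=\begin{pmatrix}1&1&0&0\\0&1&1&1\\1&0&1&1\\0&1&1&1\end{pmatrix},\qquad
  Y=\begin{pmatrix}1&1&1&0\\1&1&0&1\\1&1&1&0\\0&0&1&1\end{pmatrix}.
\]
This~$Y$ is the dual characteristic matrix that repairs the counterexample in
\cite[Exa.~5.2]{GW1}.
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Relation to the BCJR-Construction}\label{S-BCJR}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we sum~\eqref{e-key} over only a part of the time axis. Let~$G$
and~$\cS$ be as at the beginning of Section~\ref{S-KV}, let
$H\in\F^{(n-k)\times n}$ be a parity check matrix of~$\cC$, and denote the rows
of~$H\T$ by~$H_j$.

\begin{defi}\label{D-BCJR}
The \emph{BCJR-trellis} $T_{(G,H,\cS)}$ has vertex spaces $\im N_j$ and edge
spaces $\im(N_j,G_j,N_{j+1})$, where the matrices $N_j\in\F^{k\times(n-k)}$ are
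determined by
\begin{equation}\label{e-N}
   N_{j+1}=N_j+G_jH_j\text{ for all }j\in\cI,\qquad
   \text{row $l$ of $N_{a_l}$ is zero for all }l.
\end{equation}
\end{defi}

The recursion closes up because $GH\T=0$. Explicitly, row~$l$ of~$N_j$ is the
syndrome $g_l^{(j)}H\T$, where $g_l^{(j)}$ agrees with~$g_l$ at the positions
$a_l,a_l+1,\ldots,j-1$ and is zero elsewhere, and $g_l^{(a_l)}=0$. For $j=0$
this is the displacement matrix of \cite[Def.~4.5]{GW1}. Every edge $(v,a,w)$
at time~$j$ satisfies $w-v=aH_j$. Consequently,
\begin{equation}\label{e-path}
   cH\T=v'-v\quad\text{if $c\in\F^n$ labels a path of length~$n$ from
   $v\in V_j$ to $v'\in V_j$},
\end{equation}
where~$c_i$ is the label at time~$i$. Since each codeword $\alpha G$ labels the
cycle with vertices $\alpha N_j$, it follows that the trellis represents~$\cC$.

\begin{theo}[\mbox{\cite[Cor.~4.9, Thm.~4.12]{GW1}}]\label{T-BCJR}\
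\begin{enumerate}\itemsep0ex
\item[(a)] Every BCJR-trellis is non-mergeable.
\item[(b)] Every KV-trellis $T_{G,\cS}$ is isomorphic to $T_{(G,H,\cS)}$, and
  thus non-mergeable.
\end{enumerate}
\end{theo}

For~(a) we follow the idea in~\cite{GW1} of joining the vertices by a path, but
write this path down at once.

\begin{proof}
(a) Let $v=\alpha N_j$ and $v'=\alpha'N_j$ be distinct. The cycle of~$g_l$
passes through the zero vertex at time~$a_l$. Starting at time~$j$, we may
therefore follow~$\alpha_l$ times this cycle until time~$a_l$, and~$\alpha'_l$
times this cycle for the rest of the~$n$ steps. The sum of these paths over~$l$
leads from~$v$ to~$v'$. By~\eqref{e-path} its label is not in~$\cC$, and
merging~$v$ with~$v'$ turns it into a cycle.

(b) Let $(G,\cS)$ be selected from $(X,\cT)$, keep the row indices of~$X$, and
fix~$j$. If $l\in\cB_j$, then $x_l^{(j)}$ equals~$0$ or~$x_l$, and so
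$x_l^{(j)}H\T=0$. We claim that the syndromes $x_l^{(j)}H\T$ with
$l\notin\cB_j$ are linearly independent. Summing~\eqref{e-key} for $c=x_l$ over
the times $a_l,\ldots,j-1$ gives
\[
    x_l^{(j)}Y\T=u_j(x_l)-\varepsilon_l.
\]
If $z=\sum_{l\notin\cB_j}\alpha_lx_l^{(j)}$ has syndrome zero, then $z\in\cC$
and hence $zY\T=0$. But for $l\notin\cB_j$ the $l$-th entry of~$zY\T$
is~$-\alpha_l$, by~\eqref{e-u}. This proves the claim. As a consequence
$\ker N_j=\ker M_j$, and the maps $\alpha M_j\mapsto\alpha N_j$ form an
isomorphism of the two trellises.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Duality Theorem}\label{S-Dual}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that~$Y$ is the matrix asked for by the conjecture. For the
statement about minimality, and only there, we need the following known
consequence of local dualization \cite{Mi95,Fo01}. We include the standard
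linear algebra argument.

\begin{lemma}\label{L-dual}
If a code has a linear trellis with vertex spaces~$V_j$, then its dual code has
a linear trellis whose vertex spaces are subspaces of the dual spaces~$V_j^*$.
\end{lemma}

\begin{proof}
Declare $(f,b,f')\in V_j^*\times\F\times V_{j+1}^*$ to be an edge if
$ab=f'(w)-f(v)$ for all $(v,a,w)\in E_j$. If~$c$ labels a cycle of the given
trellis and~$d$ a cycle of the new one, then $\sum_jc_jd_j$ telescopes to zero.
Conversely, let~$d$ be in the dual code. On the space $\prod_jE_j$ of all
sequences $(v_j,c_j,w_j)_{j\in\cI}$, the linear form $\sum_jc_jd_j$ vanishes on
the cycles, which are the solutions of the equations $w_{j-1}-v_j=0$,
$j\in\cI$. Hence there exist $f_j\in V_j^*$ such that
\[
   \sum_jc_jd_j=\sum_jf_j(w_{j-1}-v_j)\quad\text{on }\prod_jE_j.
\]
Restricting to the factor~$E_j$ shows that $(f_j,d_j,f_{j+1})$ is an edge,
so~$d$ labels a cycle. The cycles of the new trellis form a vector space, and
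deleting all vertices and edges not on a cycle leaves the desired linear
trellis.
\end{proof}

For $\cK\subseteq\{1,\ldots,n\}$ let~$X_\cK$ and~$Y_\cK$ be the submatrices
formed by the rows with index in~$\cK$.

\begin{theo}\label{T-main}
Let~$\cC$ and~$\cC^\perp$ have support~$\cI$, let $(X,\cT)$ be a characteristic
pair of~$\cC$, and let~$Y$ be as in Proposition~\ref{P-key}. Let
$\cK\subseteq\{1,\ldots,n\}$ have~$k$ elements and let~$\cL$ be its complement.
\begin{enumerate}\itemsep0ex
\item[(a)] $Y$ and $\hat\cT:=\big[(b_l,a_l],\,l=1,\ldots,n\big]$ form a
  characteristic pair of~$\cC^\perp$.
\item[(b)] The rows of~$X_\cK$ are linearly independent if and only if the rows
  of~$Y_\cL$ are.
\item[(c)] In that case the resulting KV-trellises of~$\cC$ and~$\cC^\perp$
  have the same SCP, and if one of them is minimal, then so is the other.
\end{enumerate}
\end{theo}

The rows of~$Y_\cL$ are exactly those whose spans are not among the
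$(b_l,a_l]$, $l\in\cK$. Hence \cite[Thm.~5.3]{GW1} is the case where~$X_\cK$
yields a minimal trellis. As in \cite{GW2,Du15}, a single matrix~$Y$ serves for
all selections.

\begin{proof}
(a) Denote the rows of~$Y$ by $y_l=(y_{l,0},\ldots,y_{l,n-1})$ and fix~$l$. We
have $a_l\neq b_l$, since otherwise~$x_l$ has weight one and~$\cC^\perp$
vanishes at position~$a_l$. The $l$-th entry of~\eqref{e-key} reads
\[
    u_{j+1}(c)_l-u_j(c)_l=c_j\,y_{l,j}.
\]
If $j\notin[b_l,a_l]$, then both~$j$ and $j+1$ lie in $(a_l,b_l]$. The left
side is then zero for all $c\in\cC$, and thus $y_{l,j}=0$. Next take $c=x_l$.
The entry $u_j(x_l)_l$ is~$0$ for $j\in(a_l,b_l]$ and~$1$ otherwise, so the
left side is~$-1$ for $j=a_l$ and~$1$ for $j=b_l$. Therefore~$y_l$ is nonzero
at these two positions and has span $(b_l,a_l]$.

This is property~(ii) of Definition~\ref{D-char}, and~(iii) is inherited
from~$\cT$. Moreover, $j\in(b_l,a_l]$ holds exactly for the~$k$ indices
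$l\in\cB_j$, which is~(iv) for a code of dimension $n-k$. The other $n-k$ rows
are independent by Lemma~\ref{L-echelon}. Since $\im Y\subseteq\cC^\perp$, this
gives~(i).

(b) By Proposition~\ref{P-key},
\[
    X_\cK\T Y_\cK+X_\cL\T Y_\cL=X\T Y=0.
\]
If the rows of~$X_\cK$ are independent, then~$X_\cK\T$ has a left inverse, and
thus $\im Y_\cK\subseteq\im Y_\cL$. So the $n-k$ rows of~$Y_\cL$ generate
$\im Y=\cC^\perp$ and must be independent. The converse follows by
interchanging $(X,\cK)$ and $(Y,\cL)$.

(c) At time~$j$ the two trellises have state dimensions $|\cK\setminus\cB_j|$
and $|\cB_j\setminus\cK|$, which agree because $|\cK|=|\cB_j|$. If either code
has a linear trellis with a smaller SCP, then so does the other by
Lemma~\ref{L-dual}.
\end{proof}

\begin{rem}
In~\cite{GW2} it is also shown that the two trellises in~(c) are BCJR-duals,
that is, their BCJR-descriptions have transposed state matrices. This, too, is
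contained in~\eqref{e-key}. Put $G=X_\cK$ and $H=Y_\cL$, with span lists~$\cS$
and~$\hat\cS$ taken from~$\cT$ and~$\hat\cT$, and define
\[
    N_j:=\big(u_j(x_l)_m\big)_{l\in\cK,\,m\in\cL}.
\]
Then~\eqref{e-key} says $N_{j+1}=N_j+G_jH_j$. Row~$l$ of~$N_{a_l}$ is zero
because $u_{a_l}(x_l)=\varepsilon_l$ and $l\notin\cL$. Column~$m$ of~$N_{b_m}$
is zero because $m\notin\cB_{b_m}$. By~\eqref{e-N}, the matrices~$N_j$ define
$T_{(G,H,\cS)}$ and their transposes define $T_{(H,G,\hat\cS)}$. By
Theorem~\ref{T-BCJR}(b) these are, up to isomorphism, the two KV-trellises.
\end{rem}

\section*{A Further Question}

Proposition~\ref{P-key} uses that exactly one generator leaves the basis at
each time and that its leading entry is invertible. For codes over finite chain
rings this need not be so. We have not investigated whether a version
of~\eqref{e-key} produces dual characteristic generators in that setting.

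\end{document}
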